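\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\clA}{\mathcal{A}}
\newcommand{\clN}{\mathcal{N}}
\newcommand{\GEM}{\mathrm{GEM}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cat}{{}^\frown}

\title[Twins from ladders]{Twins from ladders:\\ a short proof of a theorem of Shelah}
\author{Claude}
\date{Autonomous unpublished manuscript}

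\begin{document}

\begin{abstract}
Can a given forcing notion $\bbP$ make two non-isomorphic models of a given theory $T$ isomorphic? Shelah proved that it can when $T$ has the independence property and $\bbP$ is non-trivial and adds no $\omega$-sequence. The models can even be far from each other and lie in a prescribed pseudo-elementary class.

We give a short proof. The generic isomorphism is a translation in free abelian groups, and embeddings in the ground model are excluded by a ladder argument on a stationary set. The proof uses no strong colouring theorem. A colouring enters only in a supplement on the cardinal parameters.
\end{abstract}

\maketitle

\centerline{\textbf{Annotated Content}}
\medskip

\noindent\textbf{\S0\quad Introduction}

\noindent\textbf{\S1\quad GEM models.} Models built over ordered graphs; being far.

\noindent\textbf{\S2\quad Toward twins.} Two ordered graphs that $\bbP$ makes isomorphic (\ref{iso}), and the one use of distributivity (\ref{spread}).

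\noindent\textbf{\S3\quad Existence for independent $T$.} The ladder argument (\ref{ladder}), which finishes the proof; then the supplement (\ref{colour}).

\setcounter{section}{-1}
\section{Introduction}

One test of the complexity of a theory is whether forcing can change the isomorphism relation on its models.

\begin{definition}
1) Models $M,N$ are \emph{$\bbP$-twins} if $M\not\cong N$ and $\Vdash_\bbP M\cong N$.

2) $\bbP$ is \emph{non-trivial} if every condition has two incompatible extensions. (Otherwise some condition forces that nothing is added, and there are no twins.)

3) $\bbP$ is \emph{NNS} if it adds no new $\omega$-sequence of ordinals.
\end{definition}

\subsection{Earlier work}
Baldwin, Laskowski and Shelah \cite{BLS} showed that every unclassifiable countable theory has twins for some ccc forcing; see also \cite{LS}. Goldstern and Shelah \cite{GS} fixed the forcing and allowed arbitrary structures. Prompted by a question of Farah, Shelah fixed both the forcing and the theory, and proved the following. For ``far'' see \ref{far}.

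\begin{theorem}[{\cite[Theorem 0.12]{Sh1261}}]\label{shelah}
Let $T\subseteq T_1$ be complete countable first-order theories, where $T$ has the independence property. Let $\bbP$ be non-trivial and NNS. Then $T_1$ has two models whose reducts to the vocabulary of $T$ are $\bbP$-twins and are far from each other.
\end{theorem}

\subsection{The results}

\begin{convention}
Throughout, $\bbP$ is a non-trivial NNS forcing notion and $\kappa=|\bbP|$. The theories $T\subseteq T_1$ are complete and first-order, of any cardinality. The formula $\varphi(\bar x,\bar y)$, with $\bar x,\bar y$ of length $k$, witnesses the independence property of $T$ in the sense of \ref{ip}.
\end{convention}

\begin{theorem}\label{main}
Let $\lambda=\lambda^{\aleph_0}$ be regular, with $\lambda\ge 2^\kappa$ and $\lambda>|T_1|$. For every cardinal $\chi\ge\lambda$ there are models $M_0,M_1$ of $T_1$ such that:
\begin{enumerate}[$(a)$]
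\item both have cardinality $\chi$;
\item $\Vdash_\bbP M_0\cong M_1$;
\item their reducts to the vocabulary of $T$ are not isomorphic;
\item they are $(\chi,\lambda,\varphi)$-far from each other.
\end{enumerate}
\end{theorem}

Taking $\lambda=(2^\kappa)^+$ gives all of Theorem \ref{shelah}.

Shelah also states a numerical form \cite[Conclusion 3.6]{Sh1261}: the models are $(\lambda,2^\kappa,\varphi)$-far and of size $\lambda$, where $\lambda$ is $(2^\kappa+|T_1|)^+$ or a larger regular cardinal. If $2^\kappa$ is regular and exceeds $|T_1|$, then Theorem \ref{main}, applied to $2^\kappa$, gives this in all those cardinals. For the other cases we add a supplement, which uses the same construction.

\begin{theorem}\label{supp}
Let $\lambda>2^\kappa+|T_1|$ be regular. Assume that $\lambda$ has a non-reflecting stationary subset, or that $\lambda=\mu^+$ with $\cf(\mu)\ge\kappa$. Then for every $\chi\ge\lambda$ there are models of $T_1$ which satisfy $(a)$--$(c)$ of \emph{\ref{main}} and are $(\lambda,2^\kappa,\varphi)$-far from each other.
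\end{theorem}

As $\cf(2^\kappa)>\kappa$, this applies to $\lambda=(2^\kappa+|T_1|)^+$ whenever $|T_1|\le 2^\kappa$, so for all countable $T_1$. It also applies when $|T_1|$ is regular.

We do not claim the numerical form for every $\lambda$ and every $T_1$. If $|T_1|>2^\kappa$ is singular of cofinality $<\kappa$, we obtain it at $|T_1|^{++}$ but not at $|T_1|^+$. At weakly compact $\lambda$ it can be false (\ref{wc}). To our knowledge, the colouring theorem of \cite{Sh280} quoted in \cite{Sh1261} requires a non-reflecting stationary set, and Theorem \ref{supp} covers every such $\lambda$.

\subsection{The approach}
The proof in \cite{Sh1261} derives a ``twinship parameter'' from $\bbP$ and develops classes of ordered graphs with partial automorphisms, whose orbits are indexed by reduced words. It then analyses embeddings by means of an entangled graph, obtained from the colouring principle $\Pr_0$. The proof of \ref{main} needs none of this. The new point is that, to defeat a proposed embedding, it is enough to recognize one maximal antichain, and that antichain can be stored in the supremum of a ladder.

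Several ingredients are borrowed.
\begin{itemize}
\item From \cite{Sh1261} we keep the plan of building GEM models over two ordered graphs, and the idea of bounding finite supports and then taking an ultrafilter limit. The latter resembles the usual proof of the Baumgartner--Malitz--Reinhardt lemma on Aronszajn trees \cite{BMR}.
\item Groups generated by maximal antichains, the projections between them, and translation by the generic filter come from \cite[\S1]{GS}, where abelian groups are mentioned as an option.
\item Distinguishing models by ladders on stationary sets is Shelah's classical method for unsuperstable theories \cite[Ch.~VIII]{Shc}.
\end{itemize}
Apart from textbook set theory \cite{Je}, the only result quoted in the proof of \ref{main} is the Ramsey theorem for finite ordered graphs, on which \cite{Sh1261} also relies.

\subsection{Preliminaries}

\begin{notation}
1) We say that $q$ \emph{extends} $p$ if $q$ forces that $p$ is in the generic filter.

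2) $\clA$ is the set of maximal antichains of $\bbP$, so $|\clA|\le2^\kappa$. For $A,B\in\clA$, we say $B$ \emph{refines} $A$ if each member of $B$ extends a (necessarily unique) member of $A$.

3) $|T_1|$ is the number of formulas in the vocabulary of $T_1$. A \emph{ladder} is a set of ordinals of order type $\omega$. We abbreviate ``quantifier-free type'' to ``qf type''.
\end{notation}

\begin{fact}\label{directed}
Any countably many $A_n\in\clA$ have a common refinement.
\end{fact}

\begin{proof}
The generic filter picks one member from each $A_n$. By NNS this sequence is in the ground model, so densely many conditions decide all of it. Take a maximal antichain of such conditions.
\end{proof}

\section{GEM models}

\begin{definition}\label{ip}
$\varphi$ \emph{witnesses the independence property} of $T$ if, for every graph on a natural number $n$, some model of $T$ has $k$-tuples $\bar a_0,\dots,\bar a_{n-1}$ such that for $i<j<n$, $\varphi(\bar a_i,\bar a_j)$ holds iff $i,j$ are adjacent.
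\end{definition}

If $\psi(\bar x,\bar y)$ has the independence property in the usual sense, then $\psi(\bar x,\bar y')$, as a formula in $(\bar x\bar y,\bar x'\bar y')$, is such a witness.

An \emph{ordered graph} is a graph with a linear order on its vertices. Fix a Skolemization of $T_1$, of cardinality $|T_1|$. The following generalized Ehrenfeucht--Mostowski construction is standard; see \cite{Sc}.

\begin{fact}\label{gem}
To each ordered graph $I$ one can assign a model $\GEM(I)$ of the Skolemized $T_1$, generated by distinct $k$-tuples $\bar a_t$ $(t\in I)$, so that:
\begin{enumerate}[(a)]
\item the type of $\bar a_{\bar t}=\bar a_{t_0}\cat\cdots\cat\bar a_{t_{n-1}}$ depends only on the qf type of $\bar t$, and not otherwise on $I$ or $\bar t$;
\item for $s<t$, $\varphi(\bar a_s,\bar a_t)$ holds iff $s,t$ are adjacent.
\end{enumerate}
\end{fact}

\begin{proof}
By \cite{NR,AH}, for all finite ordered graphs $J_0,J$ there is a finite ordered graph $J'$ such that every $2$-colouring of the copies of $J_0$ in $J'$ is constant inside some copy of $J$. By \ref{ip}, every finite ordered graph can be realized as in (b). Applying the Ramsey theorem repeatedly, we can also arrange (a) for any finitely many formulas. Compactness gives (a) and (b) for the countable universal ordered graph, and then, with the same types, for every $I$. Take Skolem hulls. The tuples are distinct because any two vertices are separated by a later vertex in some extension of $I$.
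\end{proof}

By (a), an isomorphism $I\to J$ induces an isomorphism $\GEM(I)\to\GEM(J)$, even if it exists only in a forcing extension.

\begin{definition}[{\cite[Definition 1.10]{Sh1261}}]\label{far}
$M$ is \emph{$(\lambda,\sigma,\varphi)$-far from} $N$ if there are $k$-tuples $\bar c_{i,\alpha}$ in $M$, for $i<\sigma$ and $\alpha<\lambda$, with the following property. Whenever $U_i\in[\lambda]^\lambda$ for $i<\sigma$, there is no map $f$ from $\{\bar c_{i,\alpha}:i<\sigma,\ \alpha\in U_i\}$ to $k$-tuples of $N$ such that, on its domain,
\[
M\models\varphi(\bar c,\bar c')\iff N\models\varphi(f\bar c,f\bar c').
\]
\end{definition}

This implies that the reducts of $M$ and $N$ to the vocabulary of $T$ are not isomorphic. It remains true if $\sigma$ is increased.

\section{Toward twins}

\subsection{The frame}

Let $\Gamma$ be the free abelian group generated by $\bbP$, so $|\Gamma|=\kappa$. Fix a translation-invariant linear order on $\Gamma$, say a lexicographic one. The \emph{mass} of $x\in\Gamma$ is the sum of its coefficients, and its \emph{support} is the finite set of conditions with non-zero coefficient.

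For $A\in\clA$ let $\bbZ A$ be the subgroup generated by $A$. If $B$ refines $A$, the \emph{projection} $\bbZ B\to\bbZ A$ is the homomorphism that sends each $p\in B$ to the member of $A$ which it extends.

\begin{definition}\label{frame}
1) A \emph{sort} is a pair $(A,\ell)\in\clA\times\{0,1\}$. We call $\ell$ its \emph{side}.

2) A \emph{frame} consists of:
\begin{enumerate}[(a)]
\item a regular cardinal $\lambda>\kappa+|T_1|$ and a cardinal $\chi\ge\lambda$;
\item a sort $(A_\alpha,\ell_\alpha)$ for each $\alpha<\lambda$, every sort occurring $\lambda$ times;
\item a set $R$ of admissible pairs, where $(\alpha,\beta)$ is \emph{admissible} if $\alpha<\beta<\lambda$, $\ell_\alpha=\ell_\beta$ and $A_\alpha$ refines $A_\beta$.
\end{enumerate}

3) Given a frame and $\ell<2$, let $I_\ell$ be the set of triples $(\alpha,\eps,x)$ with $\alpha<\lambda$, $\eps<\chi$ and $x\in\bbZ A_\alpha$, where $x$ has mass $0$ if $\ell_\alpha=\ell$ and mass $1$ otherwise. We call $\alpha$ the \emph{place} and $x$ the \emph{label} of the triple. Its sort is the sort of $\alpha$.

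Order $I_\ell$ lexicographically. Join $(\alpha,\eps,x)$ to a later vertex $(\beta,\eps',y)$ iff $\alpha\,R\,\beta$ and $x$ projects to $y\in\bbZ A_\beta$. Let $M_\ell=\GEM(I_\ell)$.
\end{definition}

Adjacency depends only on places and labels. The coordinate $\eps$ just inflates the models, which have cardinality $\chi$.

\begin{claim}\label{iso}
$\Vdash_\bbP M_0\cong M_1$.
\end{claim}

\begin{proof}
Let $p_\alpha$ be the member of $A_\alpha$ in the generic filter. The map
\[
(\alpha,\eps,x)\mapsto\bigl(\alpha,\eps,\ x+(-1)^{\ell_\alpha}p_\alpha\bigr)
\]
is an order-preserving bijection from $I_0$ onto $I_1$. If $\alpha\,R\,\beta$, then $\ell_\alpha=\ell_\beta$ and $p_\alpha$ projects to $p_\beta$. So the map preserves edges and non-edges.
\end{proof}

\begin{definition}
1) A \emph{copy} of $Y\subseteq\lambda$ in a model is a family of $k$-tuples $\langle\bar b_\alpha:\alpha\in Y\rangle$ such that $\varphi(\bar b_\alpha,\bar b_\beta)\Leftrightarrow\alpha\,R\,\beta$ for all $\alpha<\beta$ in $Y$.

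2) $Y$ is \emph{$\ell$-large} if it lies on side $\ell$ and has $\lambda$ members of each sort $(B,\ell)$.
\end{definition}

Since $0$ projects to $0$, we have:
\begin{enumerate}
\item[$\boxplus$] If $Y$ lies on side $\ell$, then for any $\eps_\alpha<\chi$ the tuples $\bar a_{(\alpha,\eps_\alpha,0)}$ $(\alpha\in Y)$ form a copy of $Y$ in $M_\ell$.
\end{enumerate}
Our task is to choose the frame so that side $\ell$ has no copy in $M_{1-\ell}$.

\subsection{Finite sets of conditions}

\begin{claim}\label{spread}
Let a finite set $F_B\subseteq\bbP$ be given for each $B\in\clA$. Then there are $A\in\clA$ and refinements $B_n$ $(n<\omega)$ of $A$ such that each $q\in A$ is extended by a member of $F_{B_n}$ for at most one $n$.
\end{claim}

\begin{proof}
There is $m<\omega$ such that every member of $\clA$ has a refinement $B$ with $|F_B|\le m$. Otherwise choose a counterexample for each $m$; by \ref{directed} these have a common refinement $B$, and $F_B$ would be infinite. So some ultrafilter on $\clA$ contains all the sets
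\[
\{B: B\text{ refines }A'\text{ and }|F_B|\le m\}\qquad(A'\in\clA).
\]
Call $q$ \emph{popular} if, for almost all $B$, some member of $F_B$ extends $q$. No $m+1$ pairwise incompatible conditions can all be popular. As $\bbP$ is non-trivial, the unpopular conditions are therefore dense. Let $A$ be a maximal antichain of unpopular conditions.

Choose the $B_n$ recursively. Only finitely many $q\in A$ are extended by members of $\bigcup_{i<n}F_{B_i}$. Almost every $B$ refines $A$ and has no member of $F_B$ extending any of these $q$. Let $B_n$ be such a $B$.
\end{proof}

Now fix a frame, an $\ell$-large set $Y$, and $k$-tuples $\bar b_\alpha$ $(\alpha\in Y)$ in $M_{1-\ell}$. Write $\bar b_\alpha=\bar\rho_\alpha(\bar a_{\bar t_\alpha})$, where $\bar\rho_\alpha$ is a tuple of terms and $\bar t_\alpha$ is a finite sequence from $I_{1-\ell}$, with entries
\[
t_{\alpha,i}=(\gamma_{\alpha,i},\ \eps_{\alpha,i},\ x_{\alpha,i}).
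\]
By \ref{gem}(a), the truth value of $\varphi(\bar b_\alpha,\bar b_\beta)$ depends only on $\bar\rho_\alpha$, $\bar\rho_\beta$ and the qf type of $\bar t_\alpha\cat\bar t_\beta$.

\begin{definition}
$U\in[Y]^\lambda$ is \emph{uniform} if, as $\alpha$ runs through $U$:
\begin{enumerate}[(a)]
\item $\bar\rho_\alpha$, the qf type of $\bar t_\alpha$, and each label $x_{\alpha,i}$ are constant;
\item each of $\gamma_{\alpha,i}$ and $\eps_{\alpha,i}$ is constant or strictly increasing.
\end{enumerate}
The $i$-th entry is \emph{fixed} if its place $\gamma_{\alpha,i}$ is constant, and \emph{moving} otherwise.
\end{definition}

As $\lambda$ is regular and exceeds $\kappa+|T_1|$, every subset of $Y$ of size $\lambda$ has a uniform subset.

\begin{claim}\label{analysis}
There are $A\in\clA$ and uniform sets $U_n$ $(n<\omega)$ such that:
\begin{enumerate}[$(a)$]
\item $A_\alpha$ refines $A$ for every $\alpha\in\bigcup_nU_n$.
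\item For every finite $E\subseteq\Gamma$ there is $n$ with this property: if $\alpha\in U_n$, and $t\in I_{1-\ell}$ has sort $(A,\ell)$ and label in $E$, then $t$ is adjacent to no entry of $\bar t_\alpha$ whose place is smaller than that of $t$.
\end{enumerate}
\end{claim}

\begin{proof}
For each $B\in\clA$ choose a uniform set $U^B$ of ordinals of sort $(B,\ell)$. Let $F_B$ be the union of the supports of its finitely many labels. Take $A$ and $B_n$ from \ref{spread}, and put $U_n=U^{B_n}$.

Given $E$, choose $n$ so that no member of $F_{B_n}$ extends any of the finitely many $q\in A$ in the supports of members of $E$. Let $t$ be as in (b). Its label $y$ has mass $1$, so the support of $y$ contains some $q\in A$. If $t$ were adjacent to an entry with smaller place and label $x$, then $x$ would project to $y$. So some member of the support of $x$, hence of $F_{B_n}$, would extend $q$, a contradiction.
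\end{proof}

\section{Existence for independent $T$}

\subsection{Ladders}

Let $\lambda,\chi$ be as in \ref{main}. There are at most $2^\kappa\le\lambda$ sorts, so we can partition $\{\delta<\lambda:\cf(\delta)=\aleph_0\}$ into stationary sets $S_{A,\ell}$, one for each sort. As $\lambda^{\aleph_0}=\lambda$, we can list the ladders in $\lambda$ as $\langle C_\beta:\beta<\lambda\rangle$, each occurring $\lambda$ times. Define a frame as follows.
\begin{itemize}
\item $\beta$ has sort $(A,\ell)$ iff $\sup C_\beta\in S_{A,\ell}$.
\item $\alpha\,R\,\beta$ iff $(\alpha,\beta)$ is admissible and $\alpha\in C_\beta$.
\end{itemize}

\begin{claim}\label{ladder}
For this frame, $Y=\{\alpha<\lambda:\ell_\alpha=\ell\}$ has no copy in $M_{1-\ell}$.
\end{claim}

\begin{proof}
Suppose $\langle\bar b_\alpha:\alpha\in Y\rangle$ is a copy, and take $A$ and the $U_n$ from \ref{analysis}. For a large regular $\Theta$, choose $\clN\prec(H(\Theta),\in)$ such that
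\[
\delta:=\clN\cap\lambda\in S_{A,\ell},
\]
$\Gamma\subseteq\clN$, and $\clN$ contains the frame, $I_{1-\ell}$, $\langle\bar t_\alpha:\alpha\in Y\rangle$ and $\langle U_n:n<\omega\rangle$. This is possible because $|\Gamma|<\lambda$ and $S_{A,\ell}$ is stationary.

Each $U_n$ is unbounded in $\delta$, and $\cf(\delta)=\aleph_0$. So there is a ladder $C$ with supremum $\delta$ which meets every $U_n$ in an infinite set. Pick $\beta>\delta$ with $C_\beta=C$. Then $\beta$ has sort $(A,\ell)$, so $\beta\in Y$. Let $n$ be given by \ref{analysis}(b) for the set of labels of $\bar t_\beta$. By \ref{analysis}(a):
\begin{enumerate}
\item[$(*)_1$] For $\alpha\in U_n\cap\delta$, $\varphi(\bar b_\alpha,\bar b_\beta)$ holds iff $\alpha\in C$.
\end{enumerate}

Call an entry of $\bar t_\beta$ \emph{low} if its place is below $\delta$. Divide the $\alpha\in U_n$ into finitely many classes, according to which entries of $\bar t_\alpha$ are adjacent to which low entries of $\bar t_\beta$. The places and labels of the low entries are in $\clN$, so each class is in $\clN$. Fix a class $Z$ with $Z\cap C$ infinite.
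\begin{enumerate}
\item[$(*)_2$] Both $Z\cap C$ and $Z\setminus C$ are unbounded in $\delta$.
\end{enumerate}
[Why? The first is clear. By elementarity, $Z$ is then unbounded in $\lambda$. For $\xi<\delta$, the supremum of the first $\omega$ members of $Z$ above $\xi$ lies in $\clN\cap\lambda=\delta$. Only finitely many of these members are in $C$.]
\begin{enumerate}
\item[$(*)_3$] The qf type of $\bar t_\alpha\cat\bar t_\beta$ is the same for all large enough $\alpha\in Z\cap\delta$.
\end{enumerate}
[Why? By uniformity it suffices to compare one entry $t_{\alpha,i}$ with one entry $t$ of $\bar t_\beta$. As $t_{\alpha,i}$ is non-decreasing in $\alpha$, its order relation to $t$ is eventually constant. Adjacency is constant if the $i$-th entry is fixed. It is also constant if $t$ is low, by the choice of $Z$.

So let the $i$-th entry be moving, and let $t$ have place $\gamma\ge\delta$. By elementarity, the places $\gamma_{\alpha,i}$ for $\alpha\in Z\cap\delta$ are below $\delta$ and converge to $\delta$. If $\sup C_\gamma\ne\delta$, then $C_\gamma\cap\delta$ is bounded in $\delta$. So eventually $\gamma_{\alpha,i}\notin C_\gamma$, and there is no edge. If $\sup C_\gamma=\delta$, then $t$ has sort $(A,\ell)$, and there is no edge by the choice of $n$.]

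By $(*)_3$, the truth value of $\varphi(\bar b_\alpha,\bar b_\beta)$ is eventually constant on $Z\cap\delta$. This contradicts $(*)_1$ and $(*)_2$.
\end{proof}

\begin{conclusion}
Theorem \emph{\ref{main}} holds, and hence so does Theorem \emph{\ref{shelah}}.
\end{conclusion}

\begin{proof}
Use the frame above. Clause (a) was noted after \ref{frame}, and (b) is \ref{iso}. For (d), consider the $\lambda$ sequences $\langle\bar a_{(\alpha,\eps,0)}:\eps<\chi\rangle$ in $M_\ell$, one for each $\alpha$ on side $\ell$. Suppose a map $f$ into $M_{1-\ell}$ as in \ref{far} is defined on even one term of each sequence. By $\boxplus$ it yields a copy of side $\ell$ in $M_{1-\ell}$, contrary to \ref{ladder}. This works for both values of $\ell$. Clause (c) follows from (d).
\end{proof}

\subsection{The supplement}

Nothing in this subsection is needed for Theorem \ref{shelah}. Let $\lambda,\chi$ be as in \ref{supp}.

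\begin{fact}\label{pr}
There is $c:[\lambda]^2\to\kappa$ with the following property. Let $u_\xi$ $(\xi<\lambda)$ be finite subsets of $\lambda$ of equal size, with $\max u_\xi<\min u_\zeta$ for $\xi<\zeta$. Then for every $j<\kappa$ there are $\xi<\zeta$ such that $c$ has constant value $j$ on $u_\xi\times u_\zeta$.
\end{fact}

This is $\Pr_1(\lambda,\lambda,\kappa,\aleph_0)$. By \cite{Ri} it holds, even with $\lambda$ colours, for every regular $\lambda>\aleph_1$ with a non-reflecting stationary set, and so for successors of uncountable regular cardinals. For $\lambda=\mu^+$ with $\mu$ singular it holds with $\cf(\mu)$ colours, by \cite[Ch.~II, \S4]{Shg}.

By Hausdorff's theorem there is an independent family of sets $X_{A,\ell}\subseteq\kappa$, indexed by the sorts. Assign sorts to the ordinals below $\lambda$ in any way allowed by \ref{frame}. Let $\alpha\,R\,\beta$ iff $(\alpha,\beta)$ is admissible and $c(\alpha,\beta)\in X_{A_\beta,\ell_\beta}$.

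\begin{claim}\label{colour}
For this frame, no $\ell$-large set $Y$ has a copy in $M_{1-\ell}$.
\end{claim}

\begin{proof}
Given a copy, take $A$ and the $U_n$ from \ref{analysis}. Choose a uniform $W\subseteq Y$ consisting of ordinals of sort $(A,\ell)$. As $2^\kappa<\lambda$, we may assume that the sort of each entry of $\bar t_\beta$ is constant for $\beta\in W$. Let $n$ be given by \ref{analysis}(b) for the labels of these entries.

Choose $\alpha_\xi\in U_n$ and $\beta_\xi\in W$ for $\xi<\lambda$, both increasing with $\xi$. Let $u_\xi$ consist of $\alpha_\xi$, $\beta_\xi$ and the places of the moving entries of $\bar t_{\alpha_\xi}$ and $\bar t_{\beta_\xi}$. We arrange that the $u_\xi$ are as in \ref{pr} and lie above the places of all fixed entries. After thinning out, we have:
\begin{enumerate}
\item[$(*)$] The qf type of $\bar t_{\alpha_\xi}\cat\bar t_{\beta_\zeta}$ is the same for all $\xi<\zeta$, except possibly for edges between a moving entry of $\bar t_{\alpha_\xi}$ and a moving entry of $\bar t_{\beta_\zeta}$.
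\end{enumerate}
[Why? An adjacency involving a fixed entry depends on at most one of $\xi,\zeta$, so the pigeonhole principle makes it constant. The comparison of places and of labels is already constant. It remains to compare the $\eps$-coordinates, which form constant or strictly increasing sequences. If two of them are strictly increasing with the same supremum, thin out so that each one at $\xi$ is below the other at every $\zeta>\xi$. In all other cases, pass to a tail.]

By independence, choose colours $j_0\notin X_{A,\ell}$ and $j_1\in X_{A,\ell}$, both outside $X_{A',\ell'}$ for each of the finitely many other sorts $(A',\ell')$ of entries of $\bar t_\beta$, $\beta\in W$. Suppose $\xi<\zeta$ and $c$ is constantly $j_0$ or constantly $j_1$ on $u_\xi\times u_\zeta$. Then no moving entry $t$ of $\bar t_{\beta_\zeta}$ is adjacent to a moving entry of $\bar t_{\alpha_\xi}$. This follows from the choice of $n$ if $t$ has sort $(A,\ell)$, and from the choice of the colours otherwise.

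By \ref{pr} both colours occur in this way, and by $(*)$ they give the same truth value to $\varphi(\bar b_{\alpha_\xi},\bar b_{\beta_\zeta})$. But $\alpha_\xi\,R\,\beta_\zeta$ holds for $j_1$ and fails for $j_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{supp}]
Clauses (a) and (b) hold as before. For each $B\in\clA$, list the tuples $\bar a_{(\alpha,0,0)}$ of $M_\ell$ with $\alpha$ of sort $(B,\ell)$. These are at most $2^\kappa$ sequences of length $\lambda$. Choosing $\lambda$ terms from each gives a copy of an $\ell$-large set, by $\boxplus$. So by \ref{colour}, $M_\ell$ is $(\lambda,2^\kappa,\varphi)$-far from $M_{1-\ell}$, and (c) follows.
\end{proof}

\begin{remark}\label{wc}
For large $T_1$, some restriction on $\lambda$ in \ref{supp} is necessary. Let $T$ be the theory of the random graph, $\varphi$ the edge relation, and $\sigma=2^\kappa$. Call a qf type $q$ of a pair of $\sigma$-tuples a \emph{pattern} if there are arbitrarily long finite sequences of $\sigma$-tuples, in some graph, all of whose increasing pairs realize $q$. By compactness there is $T_1\supseteq T$ of size $2^\sigma$, with a linear order and unary functions $F_{q,i}$, such that for every pattern $q$ and all $x<y$ the pair $\langle F_{q,i}(x):i<\sigma\rangle$, $\langle F_{q,i}(y):i<\sigma\rangle$ realizes $q$.

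Let $\lambda>2^\sigma$ be weakly compact, and let $N\models T_1$ have size at least $\lambda$. For any array as in \ref{far}, there is $U\in[\lambda]^\lambda$ such that all increasing pairs of the tuples $\langle c_{i,\alpha}:i<\sigma\rangle$, $\alpha\in U$, realize one pattern $q$. Also $N$ has a strictly monotone $\lambda$-sequence. Applying to it the functions for $q$, or for the reverse of $q$, gives a map $f$ as in \ref{far}. So no graph is $(\lambda,\sigma,\varphi)$-far from $N$.
\end{remark}

\begin{problem}
Suppose $T_1$ is countable and $2^\kappa$ is singular. Does Theorem \ref{main} hold with $\lambda=2^\kappa$?
\end{problem}

\end{document}
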